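\documentclass{elsart}

\usepackage{amssymb,amsfonts,amsxtra}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ux}{\underline x}
\newcommand{\uz}{\underline z}
\newcommand{\uF}{\underline F}
\newcommand{\uxi}{\underline\xi}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\lead}{\mathrm{lead}}
\newcommand{\NF}{\mathrm{NF}}
\newcommand{\Loj}{\mathcal{L}}

\begin{document}

\begin{frontmatter}

\title{The optimal degree bound for normal forms\\in the Brieskorn lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article determines how far power series must be expanded in order to compute modulo $s^K$ in the Brieskorn lattice of an isolated hypersurface singularity.
The largest degree of a monomial that survives is $(\Loj+1)K+O(1)$, where $\Loj$ is the \L ojasiewicz exponent.
We prove explicit upper and lower bounds, which are both attained and hold for arbitrary weights.
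They give the optimal weight of $s$ in Schulze's normal form algorithm.
As a by--product, for a degenerate critical point, $1/(\Loj+1)$ is the exact amount by which the maximal ideal raises the V--filtration of the Milnor algebra.
\end{abstract}

\begin{keyword}
hypersurface singularity \sep Brieskorn lattice \sep normal form \sep \L ojasiewicz exponent \sep V--filtration \sep spectrum \sep mixed Hodge structure
\MSC 13P10 \sep 32S25 \sep 32S35 \sep 32S40
\end{keyword}

\end{frontmatter}

\section{Introduction}

Many invariants of an isolated hypersurface singularity $f$ in $n$ variables are encoded in the lattice introduced by E.~Brieskorn \cite{Bri70}.
B.~Malgrange \cite{Mal75} recovered the Bernstein--Sato polynomial from it.
A.N.~Varchenko \cite{Var82a} and J.~Scherk and J.H.M.~Steenbrink \cite{SS85} recovered the mixed Hodge structure on the vanishing cohomology, and hence the spectral numbers $0<\alpha_1\le\dots\le\alpha_\mu<n$.

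M.~Schulze \cite{Sch04,Sch02} presented the formal Brieskorn lattice $H$ as a quotient of $\CC[\![s,\ux]\!]$ and gave a normal form algorithm for it.
To work modulo $s^K$, this algorithm discards all monomials beyond a degree bound.
For weights $w_i>0$ of the variables $x_i$, the best possible bound is
\[
d(K)=\max\bigl\{w\cdot\beta\;\big\vert\;[\ux^\beta]\notin s^KH\bigr\},\quad K\ge1.
\]
The estimate behind the algorithm \cite[Sec.~3]{Sch04} is
\begin{equation}\label{old}
d(K)\le\sigma K-2w_{\max},\quad\sigma=d(1)+2w_{\max},
\end{equation}
where $w_{\max}=\max_iw_i$ and $\sigma$ serves as the weight of $s$.
We know of no later improvement of (\ref{old}).
The finite determination theorem of D.~Barlet \cite{Bar07} concerns a different question, namely how large $K$ has to be.

The subject of this article is the true growth of $d(K)$.
It is governed by a weighted \L ojasiewicz exponent $\lambda$.
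If all $w_i=1$ then $\lambda=\Loj+1$, where $\Loj$ is the least exponent such that $\vert\underline\partial(f)\vert\ge c\vert\ux\vert^\Loj$ near the origin for some $c>0$.
By B.~Teissier \cite{Tei77}, $\Loj$ is the largest polar invariant of $f$.
Our main result, Theorem \ref{main}, states that
\begin{equation}\label{new}
\lambda K-2w_{\max}\le d(K)\le\lambda(K-1+\alpha_\mu-\alpha_1)
\end{equation}
for all $f$, all weights, and all $K\ge1$.
There are three consequences:
\begin{enumerate}
\item The weight $\sigma$ of $s$ can be replaced by $\lambda\le\sigma$, and by nothing smaller.
For an ordinary $D$--fold point, this lowers it from $n(D-2)+2$ to $D$.
\item The number $d(K)$ is determined up to an error independent of $K$.
The upper bound is an equality for every weighted homogeneous $f$, and both bounds are equalities for the singularities $A_k$ in their standard form.
\item The proof expresses $\Loj$ in terms of the V--filtration of the Milnor algebra.
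For a degenerate critical point, $1/(\Loj+1)$ is a difference of two spectral numbers.
\end{enumerate}
We treat only the Brieskorn lattice, and not the more general families of differential operators of \cite{Sch04}.

The idea of building a family with constant Milnor number from $\Loj$ and applying Varchenko's theorem \cite{Var82b} to it is due to F.~Loeser \cite{Loe84}.
E.~Elduque, M.~Musta\c t\u a, and B.~Dirks \cite{EM21,DM23} developed it to prove Teissier's conjecture on the minimal exponents of hyperplane sections.
That a deformation with constant Milnor number constrains the V--filtration of the Milnor algebra goes back to A.N.~Varchenko and S.V.~Chmutov \cite{VC85}.
We use different families, with one new variable for each factor of a given monomial.

In Section \ref{sec2}, we recall the V--filtration and define $\lambda$.
In Section \ref{sec3}, we prove two lemmas on pencils with constant Milnor number and construct the pencils that we need.
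In Section \ref{sec4}, we derive a filtered division theorem for the Brieskorn lattice.
In Section \ref{sec5}, we prove (\ref{new}) and describe the resulting algorithm.
Section \ref{sec6} contains examples.

Tuples of variables and operators carry a lower bar.
Multi--indices are compared componentwise, $\vert\beta\vert$ is the sum of the components of $\beta$, and $\epsilon_l$ is the $l$th unit vector.

\section{The V--filtration and the \L ojasiewicz exponent}\label{sec2}

Let $f\in\CC[\ux]$, $\ux=x_1,\dots,x_n$, have an isolated critical point at the origin with $f(0)=0$ and Milnor number $\mu$.
We fix positive rational weights $w=(w_1,\dots,w_n)$.
Restricting to polynomials is no loss of generality.
By finite determinacy, a convergent series is carried to one of its Taylor polynomials by a coordinate change that agrees with the identity to any prescribed order.

We put $P=\CC[\![s,\ux]\!]$ and consider the commuting operators $F_i=\partial_i(f)-s\partial_i$ on $P$.
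The formal Brieskorn lattice is
\[
H=P\Big/\sum_{i=1}^nF_iP,\qquad t[p]=[fp+s^2\partial_s(p)].
\]
By \cite[Sec.~2]{Sch04}, $H$ is a free $\CC[\![s]\!]$--module of rank $\mu$, the quotient $\Omega=H/sH$ is the Milnor algebra, and $\langle\ux\rangle^{2\mu K}P$ is mapped into $s^KH$.
In particular, $p\mapsto[p]$ is continuous.
From $x_iF_i=F_ix_i+s$ we obtain
\begin{equation}\label{parts}
[\ux^\beta\uF^\gamma p]=
\begin{cases}
\frac{\beta!}{(\beta-\gamma)!}\,s^{\vert\gamma\vert}[\ux^{\beta-\gamma}p]&\text{if }\gamma\le\beta,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
If $s$ has degree $2$ and the $x_i$ have degree $1$, then each $F_i$ raises the lowest degree of a series.
Hence, every series $\sum_\gamma\uF^\gamma p_\gamma$ converges in $P$.

Let $G=H[s^{-1}]$ and $\theta=s^{-1}t$.
The V--filtration is the unique decreasing, exhaustive, discrete filtration $(V^a)_{a\in\QQ}$ of $G$ by $\theta$--stable $\CC[\![s]\!]$--lattices such that $sV^a=V^{a+1}$ and $\theta-a$ is nilpotent on $\gr_V^aG=V^a/V^{>a}$.
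The spectral numbers $\alpha_1\le\dots\le\alpha_\mu$ are the jumps of the induced filtration of $\Omega$.
They lie in $(0,n)$ and are symmetric about $n/2$, see \cite{Var82a,SS85,Sai89}.
We put
\[
\delta=\alpha_\mu-\alpha_1=n-2\alpha_1<n.
\]
We fix $v_j\in H\cap V^{\alpha_j}$, $1\le j\le\mu$, inducing a basis of $\gr_V\Omega$.
We call this an adapted basis of $H$, and $\alpha_j$ the order of $v_j$.
Then
\begin{equation}\label{adapted}
V^a=\bigoplus_{j=1}^\mu s^{\lceil a-\alpha_j\rceil}\CC[\![s]\!]v_j,\qquad
V^{>\alpha_\mu+K-1}\subset s^KH\subset V^{\alpha_1+K}.
\end{equation}

By an arc valuation $\nu$ we mean a positive multiple of the order of vanishing along a non--constant germ $(\CC,0)\to(\CC^n,0)$.
We put $\rho(\nu)=\min_i\nu(x_i)/w_i$.

\begin{defn}\label{lambda}
The weighted \L ojasiewicz exponent of $f$ is
\[
\lambda=\sup_\nu\,\min_i\Bigl(w_i+\frac{\nu(\partial_i(f))}{\rho(\nu)}\Bigr).
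\]
We write $r_i=w_i/\lambda$, $r=(r_1,\dots,r_n)$, and $r_{\max}=\max_ir_i$.
\end{defn}

If all $w_i=1$ then $\lambda=\Loj+1$ by \cite{LT08}.

\begin{lem}\label{arc}
The $r_i$ are rational and $0<r_i<1$.
There is an arc valuation $\nu$ such that $\nu(x_i)\ge r_i$ and $\nu(\partial_i(f))\ge1-r_i$ for all $i$, and $\nu(x_l)=r_l$ for some $l$.
\end{lem}
\begin{pf}
After scaling, the $w_i$ are integers with a common multiple $W$.
Let $\mathfrak a=\langle x_i^{W/w_i}\rangle_i$ and $\mathfrak b=\sum_i\partial_i(f)^W\mathfrak a^{w_i}$.
Then $\lambda=\sup_\nu\nu(\mathfrak b)/\nu(\mathfrak a)$.
For two $\langle\ux\rangle$--primary ideals, this supremum is attained and hence rational \cite{LT08}.
A maximizing $\nu$, scaled to $\rho(\nu)=1/\lambda$, is as claimed.
An arc on which all $\partial_j(f)$ with $j\ne i$ vanish shows that $\lambda>w_i$.\qed
\end{pf}

\section{Pencils with constant Milnor number}\label{sec3}

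Let $h\in\CC[\uxi]$ have an isolated critical point at the origin, with $h(0)=0$, and let $\phi\in\langle\uxi\rangle^2\CC[\uxi]$.
We assume that $h_y=h+y\phi$ has Milnor number $\mu'=\mu(h)$ at the origin for all small $y$.
Then the set $B\subset\CC$ of all $y$ with $\mu(h_y)=\mu'$ has finite complement.
We denote by $H_y$, $G_y$, and $V_y$ the objects of Section \ref{sec2} for $h_y$.

The space $H_y/s^NH_y$ is the cokernel of a finite matrix which is polynomial in $y$ and has constant rank on $B$.
These spaces therefore form a vector bundle on $B$.
The relative Milnor algebra is free over $\CC\{y\}$ and hence killed by $\langle\uxi\rangle^{\mu'}$.
As in \cite[Sec.~2]{Sch04}, it follows that the germs of sections at $y=0$ form the quotient of $\CC\{y\}[\![s,\uxi]\!]$ by $s^N$ and the images of the operators $\partial_i(h_y)-s\partial_i$.
The inverse limit $\mathcal H$ of these quotients is a free $\CC\{y\}[\![s]\!]$--module of rank $\mu'$.

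Multiplication by $\exp(-y\phi/s)$ transforms the operators $\partial_i(h_y)-s\partial_i$, $h_y+s^2\partial_s$, and $\partial_y-s^{-1}\phi$ into $\partial_i(h)-s\partial_i$, $h+s^2\partial_s$, and $\partial_y$.
It induces a $\CC\{y\}[\![s]\!]$--linear map
\[
\Phi:\mathcal H[s^{-1}]\longrightarrow G_0[\![y]\!],\qquad
\Phi(p)=\sum_{k\ge0}\frac{(-y)^k}{k!\,s^k}[\phi^kp],
\]
which commutes with $\theta$ and trivializes the Gauss--Manin connection $\partial_y-s^{-1}\phi$.
We denote by $\Phi_k(p)\in G_0$ the coefficient of $y^k$ in $\Phi(p)$.
Note that $\Phi_k(\mathcal H)\subset s^{-k}H_0$.

We shall use the following known results.

\begin{thm}\label{known}\
\begin{enumerate}
\item The spectral numbers of $h_y$ do not depend on $y\in B$ \cite{Var82b}.
\item The spaces $\gr_V^aG_y$, with the Gauss--Manin connection, form the flat bundle of generalized $\exp(-2\pi\mathrm ia)$--eigenspaces of the monodromy on the vanishing cohomology of $h_y$.
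The subspaces $\gr_V^aH_y$ form a step of its Hodge filtration \cite{Var82a,SS85,Sai91}.
\item The vanishing cohomologies of the $h_y$ form an admissible variation of mixed Hodge structure on $B$ \cite[Thm.~3.27]{Sai90}.
\item A global flat section of an admissible variation on a connected smooth algebraic curve which lies in a step of the Hodge filtration at one point does so at every point \cite[Prop.~4.19]{SZ85}.
\end{enumerate}
\end{thm}

In (3), the variation is the vanishing cycle Hodge module of the polynomial $(\uxi,y)\mapsto h_y(\uxi)$ along $\{0\}\times B$.
It is smooth there since the Milnor number is constant.
Statements (2)--(4) are needed only for the lower bound in (\ref{new}).

In the next two lemmas, $v'_1,\dots,v'_{\mu'}$ is an adapted basis of $H_0$ with orders $a_1,\dots,a_{\mu'}$.

\begin{lem}\label{trans}
The subspaces $V_y^a\cap H_y$ form a subbundle over $B$ modulo any sufficiently high power of $s$.
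Moreover, for $p\in\mathcal H$:
\begin{enumerate}
\item If $\Phi_k(p)\in V_0^a$ for all $k<N$ then $\Phi_N(p)\in V_0^a+H_0$.
\item If $\Phi_k(p)\in V_0^a$ for all $k$ then $p$ has its values in $V_y^a$ for small $y$.
\end{enumerate}
\end{lem}
\begin{pf}
Let $L\ge\max(a,0)$ be an integer.
By Theorem \ref{known}.1 and (\ref{adapted}), there is a polynomial $\chi_L$ with all roots $\ge a$ such that $\chi_L(\theta)V_y^a\subset s^LH_y$ for all $y\in B$.
Since $\chi_L(\theta)$ is injective on $G_y/V_y^a$ and $s^LH_y\subset V_y^a$, an element $v\in H_y$ lies in $V_y^a$ if and only if $\chi_L(\theta)v\in s^LH_y$.
Hence, for $E=\deg\chi_L$, the space $(V_y^a\cap H_y)/s^{L+E}H_y$ is the kernel of the bundle map
\[
\chi_L(\theta):H_y/s^{L+E}H_y\longrightarrow s^{-E}H_y/s^LH_y.
\]
Its dimension is constant by Theorem \ref{known}.1, so it is a subbundle.

In particular, $v'_j$ lifts to some $\tilde v_j\in\mathcal H$ with values in $V_y^{a_j}$, and these lifts form a basis of $\mathcal H$.
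For $a=a_j$ and all large $L$, we have $\chi_L(\theta)\tilde v_j\in s^L\mathcal H$, since this holds in each fibre.
Then $\chi_L(\theta)\Phi_k(\tilde v_j)\in s^{L-k}H_0\subset V_0^{a_j}$ for large $L$, and hence
\[
\Phi_k(\tilde v_j)\in V_0^{a_j}\quad\text{for all }k.
\]
Now let $p=\sum_{j,k}b_{j,k}(s)y^k\tilde v_j$.
Then
\[
\Phi_k(p)=\sum_jb_{j,k}v'_j+\sum_j\sum_{k'<k}b_{j,k'}\Phi_{k-k'}(\tilde v_j).
\]
Under the hypothesis of (1), induction on $k$ and (\ref{adapted}) give $b_{j,k}\in s^{\lceil a-a_j\rceil}\CC[\![s]\!]$ for $k<N$.
This implies both claims.\qed
\end{pf}

\begin{lem}\label{fixed}
Let $p_j\in\CC[\![s,\uxi]\!]$ represent $v'_j$ and satisfy $\Phi(p_j)\in V_0^{a_j}[\![y]\!]$ for all $j$.
Define $u_{ij}\in\CC[\![y]\!]$ by
\[
\Phi(p_j)\equiv\sum_iu_{ij}(y)\,s^{a_j-a_i}v'_i\mod V_0^{>a_j}[\![y]\!],
\]
where $u_{ij}=0$ unless $a_j-a_i\in\ZZ$.
Let $i$ be an index such that $u_{ij}$ is a polynomial for every $j$.
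Then $u_{ij}=0$ whenever $a_j<a_i$.
\end{lem}
\begin{pf}
Let $a=a_i-1$.
By Lemma \ref{trans}, the class of $p_j$ lies in $V_y^{a_j}$ for small $y$, and hence for all $y\in B$.
Thus, the $s^{a-a_j}p_j$ with $a-a_j\in\ZZ$ define holomorphic sections $\sigma_j$ of $\gr_V^aG_y$ over $B$.
They form a frame near $y=0$.

The coefficient of $s^{-1}v'_i$ is a linear form on $\gr_V^aG_0$ that vanishes on $\gr_V^aH_0$.
Let $u$ be its extension to a flat section of the dual bundle near $y=0$.
Since $\Phi$ trivializes the connection, $u(\sigma_j)=u_{ij}$.
These functions are polynomials, so every analytic continuation of $u$ along a loop in $B$ takes the same values on the frame.
Hence, $u$ is a global flat section.
By Theorem \ref{known}.2--4, applied to the dual variation, $u$ vanishes on $\gr_V^aH_y$ for all $y\in B$.
This subspace contains $\sigma_j(y)$ if $a_j\le a$.\qed
\end{pf}

We now attach a pencil to each monomial $\ux^\beta=x_{i_1}\cdots x_{i_N}$ with $N=\vert\beta\vert\ge1$.
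We fix an integer $M$ such that all $Mr_i$ are integers $\ge2$.
With new variables $\uz=z_1,\dots,z_N$ and $\uxi=(\ux,\uz)$, we put
\begin{equation}\label{pencil}
h=f+\sum_{l=1}^Nz_l^M,\qquad\phi=\sum_{l=1}^Nx_{i_l}z_l^{q_l},\qquad q_l=M(1-r_{i_l}).
\end{equation}
Note that $1\le q_l\le M-2$ and $\vert q\vert=M(N-r\cdot\beta)$.

\begin{lem}\label{muconst}
The Milnor number of $h+y\phi$ is constant for small $y$.
\end{lem}
\begin{pf}
By conservation of the Milnor number, it suffices to exclude an arc $(\ux,\uz,y)$ through the origin which consists of critical points of the $h_y$ and has $(\ux,\uz)\not\equiv0$.
On such an arc $\uz\not\equiv0$, since the critical point of $f$ is isolated.
Let $\nu$ be the order along the arc, scaled so that the minimum of the $\nu(z_l)$ is $1/M$.
For an index $l$ attaining it, the equation
\[
Mz_l^M+q_l\,y\,x_{i_l}z_l^{q_l}=0
\]
gives $\nu(x_{i_l})=r_{i_l}-\nu(y)<r_{i_l}$.
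Hence, $\nu$ restricts to an arc valuation in the variables $\ux$ with $\lambda\rho(\nu)<1$.
The equations $\partial_i(f)=-y\sum_{i_l=i}z_l^{q_l}$ give
\[
\nu(\partial_i(f))>1-r_i>(1-r_i)\lambda\rho(\nu)=(\lambda-w_i)\rho(\nu)
\]
for all $i$.
This contradicts Definition \ref{lambda}.\qed
\end{pf}

The lattice $H_0$ of $h$ is easily described.
If $p$ does not involve $z_l$ then
\begin{equation}\label{zrel}
M[z_l^{k+M-1}p]=ks[z_l^{k-1}p],\quad k\ge0.
\end{equation}
We write $[p]\uz^c=[p\uz^c]$ for $p\in P$.
Comparing Milnor algebras shows that $H_0=\bigoplus_cH\uz^c$, where $c$ runs over $\{0,\dots,M-2\}^N$.
By (\ref{zrel}), $\theta$ acts on the summand $H\uz^c$ as $\theta+(\vert c\vert+N)/M$ acts on $H$.
Hence, the $v_j\uz^c$ form an adapted basis of $H_0$ with orders $\alpha_j+(\vert c\vert+N)/M$.

\begin{lem}\label{expand}
Let $p\in P$ and $c\in\{0,\dots,M-2\}^N$.
\begin{enumerate}
\item $\Phi_k(p\uz^c)$ is a $\CC$--linear combination of elements $s^e[\ux^\gamma p]\uz^{c'}$ with $\vert\gamma\vert=k$ and $e+\vert c'\vert/M=\vert c\vert/M-r\cdot\gamma$.
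\item The $\uz^q$--component of $\Phi_N(p)$ is $(-s)^{-N}[\ux^\beta p]$.
\end{enumerate}
\end{lem}
\begin{pf}
Each term of $\phi^k$ is the product of some $\ux^\gamma$ with $\vert\gamma\vert=k$ and a monomial in $\uz$ of degree $M(k-r\cdot\gamma)$.
So (1) follows from (\ref{zrel}).
By (\ref{zrel}), a term $\prod_l(x_{i_l}z_l^{q_l})^{b_l}$ of $\phi^N$ contributes to the $\uz^q$--component only if $b_lq_l\equiv q_l\not\equiv0$ modulo $M$ for all $l$.
Then all $b_l\ge1$, and hence all $b_l=1$.
This term has coefficient $N!$, which proves (2).\qed
\end{pf}

\section{A filtered division theorem}\label{sec4}

The ring $P$ does not act on $H$, and so the V--filtration alone does not control multiplication by the $x_i$.
We therefore consider the ideals
\[
U^a=\bigl\{p\in P\;\big\vert\;[\ux^\beta p]\in V^{a+r\cdot\beta}\text{ for all }\beta\in\NN^n\bigr\}.
\]
They are closed, and by (\ref{parts})
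\begin{equation}\label{shifts}
sU^a\subset U^{a+1},\qquad x_iU^a\subset U^{a+r_i},\qquad F_iU^a\subset U^{a+1-r_i}.
\end{equation}
The main point is that they are large.
The normalization in the next proposition is the Birkhoff factorization familiar from the construction of primitive forms \cite{Sai89,LLS13}.

\begin{prop}\label{lift}
Each $v_j$ has a representative $e_j\in U^{\alpha_j}$ such that, for all $\beta\ne0$, the coordinates of $[\ux^\beta e_j]$ in the basis $v_1,\dots,v_\mu$ are polynomials in $s$ of degree less than $\vert\beta\vert$.
\end{prop}
\begin{pf}
Start with any representative $p$ of $v_j$.
For $N=1,2,\dots$ and $\vert\beta\vert=N$, choose $p_\beta\in P$ such that the coordinates of $[\ux^\beta p]-s^N[p_\beta]$ have degree less than $N$, and replace $p$ by
\[
p-\sum_{\vert\beta\vert=N}\uF^\beta p_\beta/\beta!.
\]
By (\ref{parts}), this achieves the degree condition for $\vert\beta\vert=N$ and does not change $[\ux^\gamma p]$ for $\vert\gamma\vert<N$.
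Let $e_j$ be the limit.

We prove $[\ux^\beta e_j]\in V^{\alpha_j+r\cdot\beta}$ by induction on $N=\vert\beta\vert$.
This is clear for $N=0$.
For $N\ge1$, we use the pencil (\ref{pencil}) of $\ux^\beta$.
By Lemma \ref{expand}.1 and induction, $\Phi_k(e_j)\in V_0^{\alpha_j+N/M}$ for $k<N$.
By Lemmas \ref{muconst} and \ref{trans}.1,
\[
\Phi_N(e_j)\in V_0^{\alpha_j+N/M}+H_0.
\]
We take the $\uz^q$--component.
By Lemma \ref{expand}.2 and $\vert q\vert/M=N-r\cdot\beta$,
\[
[\ux^\beta e_j]\in s^N\bigl(V^{\alpha_j-N+r\cdot\beta}+H\bigr)=V^{\alpha_j+r\cdot\beta}+s^NH.
\]
The coordinates of $[\ux^\beta e_j]$ have degree less than $N$, so the claim follows from (\ref{adapted}).\qed
\end{pf}

We define the order of the term $s^k\uF^\gamma e_j$ to be $k+\vert\gamma\vert-r\cdot\gamma+\alpha_j$.
Since $r_{\max}<1$, only finitely many terms have order below a given bound.

\begin{thm}\label{division}
Every $p\in P$ has a unique expansion
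\[
p=\sum_{k,\gamma,j}b_{k,\gamma,j}\,s^k\uF^\gamma e_j,\qquad b_{k,\gamma,j}\in\CC,
\]
and $p\in U^a$ if and only if all terms that occur have order at least $a$.
In particular, $U^{\alpha_1}=P$, that is,
\begin{equation}\label{growth}
[\ux^\beta p]\in V^{\alpha_1+r\cdot\beta}\quad\text{for all }p\in P\text{ and }\beta\in\NN^n.
\end{equation}
\end{thm}
\begin{pf}
An expansion is obtained by iterating $P=\sum_j\CC[\![s]\!]e_j+\sum_iF_iP$.
By Proposition \ref{lift} and (\ref{shifts}), a term of order $a$ lies in $U^a$.
Consider a non--trivial expansion of $p$, and let $a$ be the least order that occurs.
Among the terms of order $a$, choose one with minimal $\vert\gamma\vert$.
Then, by (\ref{parts}),
\[
[\ux^\gamma p]\equiv\gamma!\sum_{k,j}b_{k,\gamma,j}\,s^{k+\vert\gamma\vert}v_j\not\equiv0\mod V^{>a+r\cdot\gamma},
\]
where the sum extends over the terms of order $a$ with this $\gamma$.
Hence, $p\notin U^{a'}$ for $a'>a$.
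This proves the criterion and, for $p=0$, the uniqueness.\qed
\end{pf}

By (\ref{shifts}) and Theorem \ref{division}, all terms in the expansion of $x_le_j$ have order at least $\alpha_j+r_l$.
We call those of order exactly $\alpha_j+r_l$ the initial terms of $x_le_j$.
Their existence reflects the fact that the supremum defining $\lambda$ is attained.

\begin{lem}\label{initial}
Some $x_le_j$ has an initial term $\uF^\gamma e_m$ with $\alpha_m\ge\alpha_j$.
\end{lem}
\begin{pf}
Let $\nu$ and $l$ be as in Lemma \ref{arc}.
We put $s=0$, so that $F_i$ becomes multiplication by $\partial_i(f)$.
One of the $e_j$ is a unit, and so $\tau=\min_j(\nu(e_j)-\alpha_j)$ is finite.
Among the indices attaining $\tau$, choose $j$ with minimal $\alpha_j$.
Then $\nu(x_le_j)=\tau+\alpha_j+r_l$.
A term $\uF^\gamma e_m$ of order $a$ has valuation at least $\tau+a$, with equality only if $m$ attains $\tau$.
Hence, the expansion of $x_le_j$ contains a term $\uF^\gamma e_m$ of order $\alpha_j+r_l$ for which $m$ attains $\tau$.\qed
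\end{pf}

\begin{cor}\label{milnor}
We have $x_iV^a\Omega\subset V^{a+r_i}\Omega$ for all $i$ and $a$.
If the critical point of $f$ is degenerate then
\[
\frac1{\Loj+1}=\max\bigl\{b\;\big\vert\;\langle\ux\rangle V^a\Omega\subset V^{a+b}\Omega\text{ for all }a\bigr\}.
\]
In this case, $1/(\Loj+1)$ is a difference of two spectral numbers, and $\alpha_2-\alpha_1\ge1/(\Loj+1)$.
\end{cor}
\begin{pf}
The image of $x_le_j$ in $\Omega$ is given by the terms with $k=0$ and $\gamma=0$.
This proves the inclusion.
Now let all $w_i=1$, and let the critical point be degenerate.
A line in the kernel of the Hessian matrix shows that $\Loj\ge2$, so that $r_l=1/(\Loj+1)<1/2$.
The term in Lemma \ref{initial} satisfies
\[
(1-r_l)\vert\gamma\vert=r_l+\alpha_j-\alpha_m\le r_l.
\]
Hence, $\gamma=0$, $\alpha_m-\alpha_j=r_l$, and $x_l[e_j]\notin V^{>\alpha_j+r_l}\Omega$.
Finally, $\langle\ux\rangle\Omega$ has codimension one and is contained in $V^{\alpha_1+r_l}\Omega$.\qed
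\end{pf}

\section{The optimal degree bound}\label{sec5}

The upper bound in (\ref{new}) will follow from (\ref{growth}).
For the lower bound, we need to know that the initial parts of the classes $[\ux^\beta e_j]$ do not vanish too often.
We put $\kappa_i(\beta,j)=r\cdot\beta+\alpha_j-\alpha_i$ and define $u_i(\beta,j)\in\CC$ by
\[
[\ux^\beta e_j]\equiv\sum_iu_i(\beta,j)\,s^{\kappa_i(\beta,j)}v_i\mod V^{>\alpha_j+r\cdot\beta},
\]
where $u_i(\beta,j)=0$ unless $\kappa_i(\beta,j)\in\NN$.
Note that $u_i(0,j)$ is $1$ for $i=j$ and $0$ otherwise.
By (\ref{parts}),
\begin{equation}\label{rec}
u_i(\beta+\epsilon_l,j)=\sum b_{k,\gamma,m}\frac{\beta!}{(\beta-\gamma)!}\,u_i(\beta-\gamma,m).
\end{equation}
Here the sum extends over the initial terms $b_{k,\gamma,m}s^k\uF^\gamma e_m$ of $x_le_j$ with $\gamma\le\beta$.
For each of them,
\begin{equation}\label{drop}
\kappa_i(\beta-\gamma,m)=\kappa_i(\beta+\epsilon_l,j)-k-\vert\gamma\vert.
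\end{equation}
Let $I$ be the set of all $i$ such that $u_i(\beta,j)\ne0$ for infinitely many pairs $(\beta,j)$.

\begin{lem}\label{rigid}
If $s^k\uF^\gamma e_m$ is an initial term of some $x_le_j$ then $m\in I$.
In particular, $I\ne\emptyset$.
\end{lem}
\begin{pf}
Let $i\notin I$.
We first show that $u_i(\beta,j)=0$ for all $\beta\ne0$ and all $j$.
Let $N=\vert\beta\vert$.
If $\kappa_i(\beta,j)\ge N$ then this is the degree condition in Proposition \ref{lift}.

Let $\kappa_i(\beta,j)<N$.
We apply Lemma \ref{fixed} to the pencil (\ref{pencil}) of $\ux^\beta$, the representatives $e_{j'}\uz^c$ of the adapted basis $v_{j'}\uz^c$, and the index $(i,q)$.
By Lemma \ref{expand}.1 and Proposition \ref{lift}, $\Phi(e_{j'}\uz^c)$ lies in the required step of $V_0$.
Moreover, the coefficient of $y^k$ in $u_{(i,q),(j',c)}$ is a linear combination of the $u_i(\gamma,j')$ with $\vert\gamma\vert=k$.
Since $i\notin I$, all these series are polynomials.
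The order $\alpha_j+N/M$ of $v_j\uz^0$ is less than the order $\alpha_i+N-r\cdot\beta+N/M$ of $v_i\uz^q$.
Hence, $u_{(i,q),(j,0)}=0$.
By Lemma \ref{expand}.2, the coefficient of $y^N$ in this series is $(-1)^Nu_i(\beta,j)$.

Now suppose that $s^k\uF^\gamma e_i$ is an initial term of $x_le_j$.
The exponent $k$ is determined by $\gamma$ and $i$.
So (\ref{rec}) with $\beta=\gamma$ reads $0=\gamma!\,b_{k,\gamma,i}$, a contradiction.
The last claim follows from Lemma \ref{initial}.\qed
\end{pf}

\begin{thm}\label{main}
For all $K\ge1$,
\[
\lambda K-2w_{\max}\le d(K)\le\lambda(K-1+\delta).
\]
\end{thm}
\begin{pf}
If $w\cdot\beta>\lambda(K-1+\delta)$ then $[\ux^\beta]\in V^{>\alpha_\mu+K-1}\subset s^KH$ by (\ref{growth}) and (\ref{adapted}).
This is the upper bound.

For the lower bound, choose $i\in I$ with maximal $\alpha_i$.
There are pairs $(\beta',j)$ with $u_i(\beta',j)\ne0$ and $\vert\beta'\vert$ arbitrarily large.
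There are only finitely many initial terms.
So, by one application of (\ref{rec}) and Lemma \ref{rigid}, there are also such pairs with $j\in I$.
Among all pairs with
\[
j\in I,\qquad u_i(\beta',j)\ne0,\qquad\kappa:=\kappa_i(\beta',j)\ge K,
\]
choose one with minimal $\vert\beta'\vert$.
Since $\alpha_j\le\alpha_i$, we have $r\cdot\beta'\ge\kappa>0$.
In particular, $\beta'=\beta+\epsilon_l$ for some $\beta$ and $l$.

By (\ref{rec}), $x_le_j$ has an initial term $s^k\uF^\gamma e_m$ with $\gamma\le\beta$ and $u_i(\beta-\gamma,m)\ne0$.
By Lemma \ref{rigid}, $m\in I$.
So (\ref{drop}) and the minimality of $\vert\beta'\vert$ give
\[
\kappa-k-\vert\gamma\vert\le K-1.
\]
Choose $\eta\le\gamma$ with $\vert\eta\vert=\min\{\vert\gamma\vert,\kappa-K+1\}$.
In either case, $\kappa-k-\vert\eta\vert\le K-1$.
By (\ref{parts}), the class $[\ux^{\beta-\eta}\uF^{\gamma-\eta}e_m]$ is a non--zero multiple of $s^{\vert\gamma-\eta\vert}[\ux^{\beta-\gamma}e_m]$.
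It thus involves $s^{\kappa-k-\vert\eta\vert}v_i$ and does not lie in $s^KH$.
By continuity, some monomial divisible by $\ux^{\beta-\eta}$ has its class outside $s^KH$.
Therefore,
\begin{align*}
d(K)/\lambda\ge r\cdot(\beta-\eta)&\ge\kappa-r_{\max}-(\kappa-K+1)r_{\max}\\
&=K-2r_{\max}+(\kappa-K)(1-r_{\max})\\
&\ge K-2r_{\max}.\qed
\end{align*}
\end{pf}

We call $\sigma'>0$ an admissible weight of $s$ if there is a constant $C$ such that, for all $K\ge1$, every monomial $s^k\ux^\beta$ with $\sigma'k+w\cdot\beta>\sigma'K+C$ is mapped into $s^KH$.
This means that $d(K)\le\sigma'K+C$ for all $K\ge1$.
The truncations in \cite{Sch04} are of this form.

\begin{cor}\label{optimal}
A weight $\sigma'$ of $s$ is admissible if and only if $\sigma'\ge\lambda$.
In particular, $\lambda=\lim_{K\to\infty}d(K)/K$ is at most the weight $\sigma$ in (\ref{old}).
\end{cor}

It remains to see that a normal form algorithm can use the weight $\lambda$.
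Let $W_K\subset P$ be the ideal generated by $s^K$ and all monomials $s^k\ux^\beta$ with
\begin{equation}\label{cut}
\lambda k+w\cdot\beta>\lambda(K-1+\delta).
\end{equation}
The $W_K$ form a basis of the $\langle s,\ux\rangle$--adic topology.
By Theorem \ref{main}, the image of $W_K$ in $H$ is $s^KH$.

The reduction step is that of \cite{Sch04}.
We order the monomials of $P$ first by the local ordering in $s$ and then by a local degree ordering in $\ux$.
Let $g_j=\sum_i\partial_i(f)T_{ij}$ be a standard basis of the Jacobian ideal.
The monomials $\underline m$ in $\ux$ not divisible by any $\lead(g_j)$ represent a $\CC[\![s]\!]$--basis of $H$.

\begin{alg}\label{nf}\
\begin{tabbing}
\quad\=\quad\=\quad\=\quad\kill
\textbf{proc} $\NF(p\in P,K\ge1)$\\
\>$p':=0$, $p'':=0$\\
\>\textbf{loop}\\
\>\>move all terms of $p$ that lie in $W_K$ to $p''$\\
\>\>\textbf{if} $p=0$ \textbf{then} \textbf{return} $p',p''$\\
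\>\>\textbf{if} $\lead(p)=u\,\lead(g_j)$ for some term $u$ and some $j$ \textbf{then}\\
\>\>\>$p:=p-\sum_iF_i(T_{ij}u)$\\
\>\>\textbf{else} move $\lead(p)$ to $p'$.
\end{tabbing}
\end{alg}

\begin{prop}
The number of reduction steps in $\NF(p,K)$ is at most the number of monomials outside $W_K$.
The output $p'$ is the $\underline m$--basis representation of $[p]$ modulo $s^K$.
\end{prop}
\begin{pf}
We have $\sum_iF_i(T_{ij}u)\equiv ug_j$ modulo terms of higher degree in $s$.
So the leading monomial of $p$ decreases strictly within the finite set of monomials outside $W_K$.
The class of $p+p'+p''$ never changes, $[p'']\in s^KH$, and $p'\in\bigoplus_{k<K}s^k\langle\underline m\rangle\CC$.\qed
\end{pf}

Unlike the argument in \cite{Sch04}, this does not require $W_K$ to be stable under reduction.
The computation can still be resumed for a larger $K$ by reducing $p''$.
One may also enlarge $W_K$ by the monomials discarded in \cite{Sch04}, so that nothing is lost for small $K$.
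In (\ref{cut}), $\lambda$ and $\delta$ can be replaced by any upper bounds.
Since $\delta<n$, no knowledge of the spectrum is needed.

\begin{rem}
Together with a bound for $K$, this bounds the whole computation in advance.
The bound quoted in \cite{Sch04} is $2(\mu+n-1)$.
For the Bernstein--Sato polynomial, the monodromy, and the spectral pairs, any $K>\delta+1$ suffices, by the kind of argument used in \cite{Sch02}.
Indeed, changing the matrix of $t$ by a multiple of $s^K$ changes $\theta$ by a $\CC[\![s]\!]$--linear map $R$ with $RH\subset s^{K-1}H$.
By (\ref{adapted}), $RV^a\subset V^{>a}$ and $RV^{\alpha_1}\subset sH$.
By the first inclusion, $V$ and the action of $t$ on $\gr_VH$ are unchanged, and these determine the monodromy and the spectral pairs.
By the second, the smallest $\theta$--stable lattice $\widetilde H\supset H$ and the action of $\theta$ on $\widetilde H/s\widetilde H$ are unchanged, and these determine the Bernstein--Sato polynomial \cite{Mal75}.
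Taking $K=n+1$, only monomials $s^k\ux^\beta$ with $k\le n$ and $\lambda k+w\cdot\beta<2n\lambda$ are needed.
\end{rem}

\section{Examples}\label{sec6}

The first two examples show that both bounds in Theorem \ref{main} are attained for every $K$.

\begin{exmp}
Let $f$ be weighted homogeneous of degree $D$ with respect to $w$.
For every arc valuation, $\nu(\partial_i(f))\ge(D-w_i)\rho(\nu)$ for all $i$, with equality for some $i$ since the critical point is isolated.
Hence, $\lambda=D$.
The Euler relation gives $\theta[\ux^\beta]=D^{-1}(w\cdot\beta+\vert w\vert)[\ux^\beta]$, and so $\delta=n-2\vert w\vert/D$.
The Hessian determinant $\Delta$ of $f$ has degree $D\delta$ and is non--zero in $\Omega$.
The class $[f^{K-1}\Delta]=t^{K-1}[\Delta]$ is a non--zero multiple of $s^{K-1}[\Delta]$.
Therefore,
\[
d(K)=\lambda(K-1+\delta).
\]
\end{exmp}

\begin{exmp}
Let $f=x_1^D+x_2^2+\dots+x_n^2$ and all $w_i=1$.
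Then $\lambda=D$ and $\delta=1-2/D$.
Both bounds are equal to $DK-2$.
\end{exmp}

The remaining two singularities are treated in \cite{Sch04}.
We take all $w_i=1$.

\begin{exmp}
Let $f=x_1^5+x_1^2x_2^2+x_2^5$.
Here $\Loj=4$, $\alpha_1=1/2$, and $\delta=1$.
The bound (\ref{old}) is $7K-2$, whereas Theorem \ref{main} gives $d(K)\le5K$.
For $j\ge1$, the relations in $H$ yield
\begin{align*}
[x_2^{5j+5}]&=js[x_2^{5j}]+[x_1^5x_2^{5j}],\\
2[x_1^5x_2^{5j}]&=4s[x_1^3x_2^{5j-2}]-5[x_1^8x_2^{5j-2}].
\end{align*}
By (\ref{growth}), the second class lies in $V^{>j+3/2}$.
Hence, by (\ref{adapted}),
\[
[x_2^{5K}]\equiv(K-1)!\,s^{K-1}[x_2^5]\mod s^KH.
\]
Since $x_2^5\ne0$ in $\Omega$, we find $d(K)=5K$.
\end{exmp}

\begin{exmp}
Let $f=x_1^6+x_2^6+x_3^6+x_1^4x_2^4x_3^4$.
Here $\lambda=6$ and $\delta=2$.
The bound $14K-2$ in (\ref{old}) is replaced by $6K+6$.
\end{exmp}

In general, the number of monomials outside $W_K$ is asymptotic to
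\[
\frac{\lambda^nK^{n+1}}{(n+1)!\,w_1\cdots w_n}.
\]
By the lower bound in Theorem \ref{main}, no monomial ideal that is mapped into $s^KH$ has asymptotically smaller codimension.
The truncation in \cite{Sch04} retains asymptotically $(\sigma/\lambda)^n$ times as many monomials.
For an ordinary $D$--fold point, this factor tends to $n^n$ as $D$ grows.

\end{document}
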